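\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{A converse to Noether's theorem for metrics:\\
On the fourth order case of a problem of Takens.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takens asked whether field equations for a metric which are generally
covariant and identically divergence-free must be Euler--Lagrange equations.
Anderson and Pohjanpelto showed that this is so up to order three. We prove it
at order four in dimensions $n\le 4$, and for quasilinear equations of order
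four in every dimension. In particular, every such fourth order equation on a
four-dimensional spacetime comes from a covariant action. We also prove it at
any order, provided that each term contains at most $n+1$ covariant derivatives
of the curvature.

We convert the hypothesis into a local formula for a variation, isolate the
worst piece of that variation, and exclude it by a purely algebraic
Proposition. This plan has a parallel in Alexakis' work on global conformal invariants.
\end{abstract}

\tableofcontents

\section{Introduction.}

By Noether's second theorem, the metric variation of a covariant action is
divergence-free. This paper concerns the converse statement for tensors that
involve four derivatives of the metric. We first state the problem and our
results, and then sketch the proof.

\subsection{Formulation of the problem.}

We fix a dimension $n\ge2$ and an arbitrary signature.

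\begin{definition}
A \emph{natural tensor of order at most $k$} is a smooth function
$T^{ij}=T^{ji}$ of $g,\partial g,\dots,\partial^kg$, defined on all $k$-jets of
metrics of the given signature, which transforms as a tensor under
orientation-preserving changes of coordinates. A natural tensor of order at most
four is \emph{quasilinear} if it is an affine function of $\partial^4g$, with
coefficients depending arbitrarily on the lower derivatives.
\end{definition}

No polynomiality or homogeneity is assumed.

\begin{definition}
A natural tensor $T$ is \emph{conserved} if $\nabla_jT^{ij}=0$ for every
metric. It is \emph{locally variational} if, near each jet,
$\sqrt{|\det g|}\,T^{ij}$ is the Euler--Lagrange expression of some Lagrangian
of finite order.
\end{definition}

The question whether conserved tensors are variational is an instance of a
general problem posed by Takens \cite{takens}; it is surveyed in \cite{dp}. The
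best result known in general dimension is the following.

\begin{theorem}[Anderson--Pohjanpelto \cite{ap}]\label{apthm}
Every conserved natural tensor of order at most three is locally variational.
\end{theorem}

The next order is that of the Bach tensor, and of the field equations of
Lagrangians $f(\mathrm{Rm})$. We single it out:

\begin{conjecture}\label{conj}
Every conserved natural tensor of order at most four is locally variational.
\end{conjecture}

Our main result is:

\begin{theorem}\label{main}
Conjecture \ref{conj} is true if $n\le4$. In every dimension it is true for
quasilinear tensors.
\end{theorem}

Anderson proved in \cite{and84} (see also \cite[Section 2]{ap}) that a natural,
locally variational tensor is the Euler--Lagrange expression of a natural
Lagrangian if $n\not\equiv3\pmod 4$. If $n\equiv3\pmod4$, it is such an
expression plus a generalized Cotton tensor. Hence:

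\begin{corollary}
In dimension four, for every conserved natural tensor $T$ of order at most four
there is a natural scalar $L$ such that $T$ is the metric variation of
$\int L\,dV_g$. In dimension three the same holds after subtracting a constant
multiple of the Cotton tensor.
\end{corollary}

Our second result has no restriction on the order. It uses the grading on which
the whole paper rests.

\begin{definition}\label{excess}
The \emph{excess} of a variable $\partial^Ig_{ij}$ with $|I|\ge3$ is $|I|-2$. A
function of the jets of $g$ has \emph{excess at most $W$} if it is a polynomial
in these variables, with coefficients smooth in
$(g,\partial g,\partial^2g)$, and the excesses of the factors in each monomial
add up to at most $W$.
\end{definition}

For example, a contraction of
$f(\mathrm{Rm})\otimes\nabla^{j_1}\mathrm{Rm}\otimes\dots\otimes
\nabla^{j_s}\mathrm{Rm}$, where $f$ is a smooth tensor-valued function, has
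excess at most $j_1+\dots+j_s$.

\begin{theorem}\label{second}
Let $T$ be a conserved natural tensor of any order. Then $T$ is locally
variational in each of the following cases:
\begin{enumerate}
\item $T$ has excess at most $n+1$.
\item $T$ is a linear combination of partial contractions of tensors
$\nabla^{j_1}\mathrm{Rm}\otimes\dots\otimes\nabla^{j_s}\mathrm{Rm}$, the metric
and the volume form, each with $\sum_i(j_i+2)\le3n+3$.
\end{enumerate}
\end{theorem}

We do not settle Conjecture \ref{conj} when $n\ge5$ and $T$ is nonlinear in the
fourth derivatives. For orders above four we claim only Theorem \ref{second}.

\medskip
{\it Related work:} The second order case is due to Vermeil, Weyl and Cartan for
quasilinear tensors, and to Lovelock \cite{lovelock} in general. Takens
\cite{takens} gave a proof through the Helmholtz conditions. Partial results at
third order were obtained by Horndeski and Lovelock; we refer to \cite{ap} for
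this history. Deser and Pang \cite{dp} reached order six when $n=2$, so that
case of Theorem \ref{main} is not new. They report no result beyond third order
in dimensions $n\ge3$, and we know of none. Deser \cite{deser} has put forward a
heuristic argument for all orders, which we neither use nor confirm. We do not
use Theorem \ref{apthm} either; it is contained in the quasilinear case of
Theorem \ref{main}.

\medskip
{\bf Broad Discussion:} In the Deser--Schwimmer problem, one is given a curvature
expression whose integral is conformally invariant, and must find its algebraic
form. Alexakis \cite{alex1,alexbook} turns the integral identity into a local
formula for the conformal variation. He then grades the terms and extracts from
that formula an identity for the worst of them, which holds at the linearized
level. Such identities are handled by a separate algebraic Proposition. Like him, we
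isolate a worst piece and treat it algebraically, with diffeomorphisms in place of conformal changes. Our
grading and our algebraic Proposition are different from his, and we use none of
his theorems.

Several ingredients have earlier sources. The local formula (Lemma \ref{local})
is the starting point of \cite{takens,ap}, and also appears in \cite{dp}. That
divergence-free tensors are polynomial in their highest derivatives is a
principle of Lovelock and Anderson \cite{lovelock,and78}. Encoding multilinear
differential operators by polynomials is the transform method used in
\cite{bco}. The first step in Section \ref{easy}, where independent momenta
force vanishing, is close to the treatment of polynomial equations in
\cite{ap2}.

\subsection{Outline of the argument.}

The obstruction to being variational is the Helmholtz operator $\cH$, the
antisymmetrized variation of $T$. We compare two bounds on its excess.

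The upper bound comes from the order. A conserved tensor of order four is
automatically polynomial in $\partial^3g$ and $\partial^4g$. Its excess is at
most $n$ if it is quasilinear, and at most $2n-2$ if $n\le4$. The reason is that
the symbols of $T$ are quadrics which must pass through many generic points.

The lower bound comes from the local formula $\cH_g(\cL_Xg)=0$. Suppose that
$\cH\neq0$. Its {\it worst piece} consists of the terms of largest excess and,
among these, of those with the fewest factors of order at least three. The local
formula makes the symbols of the worst piece into a linear relation among the
momenta of the factors. The main algebraic Proposition shows that such a
relation requires excess at least $n+2$.

The two bounds are incompatible, except in the case $n=4$, where $2n-2=n+2$. In
that case the worst piece is a determinant times a function of six 2-planes in
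$\mathbb{C}^4$. The order of $T$ forces this function to vanish when certain
planes meet, and a quadratic polynomial then has too many roots.

\section{Conventions, Background, and the local formula.}

\subsection{Conventions.}

We work on $\mathbb{R}^n$, with a constant metric $\eta$ of the given signature.
We write $\cT=\sqrt{|\det g|}\,T$, and $\delta_h$ for the derivative with
respect to $g$ in the direction $h$. For compactly supported symmetric
2-tensors $h,h'$ we set
\begin{equation}
\begin{split}
\alpha_g(h)&=\int\cT^{ij}h_{ij}\,dx,\\
B_g(h,h')&=(\delta_h\alpha)(h')-(\delta_{h'}\alpha)(h)
=\int(\cH_gh)^{ij}h'_{ij}\,dx .
\end{split}
\end{equation}
Thus $\cH$ is the linearization of $\cT$ minus its formal adjoint. It is a
natural linear differential operator. The classical Helmholtz criterion (see
\cite[Section 2]{ap}) states that $T$ is locally variational if and only if
$\cH=0$. The form $B$ is skew, and it is {\it closed}: the cyclic sum of
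$(\delta_hB)(h',h'')$ vanishes.

We give the variable $\partial^Ih_{ij}$ the excess $|I|-2$, even when this is
negative. If $T$ has finite excess, then $\cH_gh$ is a sum of monomials as in
Definition \ref{excess}, each multiplied by one variable $\partial^Ih_{ij}$.
If $\cH\ne0$, {\it the excess of $\cH$} is the largest total excess of a
monomial whose coefficient is not identically zero.

\begin{lemma}\label{slice}
Suppose that $T$ has excess at most $W$ and that $\cH\neq0$. Then $\cH$ has
excess $w\le W$. Moreover, some monomial of excess $w$ has a nonzero coefficient
at a 2-jet with $g=\eta$ and $\partial g=0$.
\end{lemma}

{\it Proof:} Linearizing does not raise the excess, and a total derivative
raises it by at most one. Passing to the adjoint replaces derivatives on $h$ by
the same number of total derivatives. So $w\le W$.

Under a fixed change of coordinates, each new derivative of $g$ or $h$ at a
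point is a linear combination of old derivatives of no higher order. Hence
neither the change nor its inverse raises the excess. Since $\cH$ is natural,
and every 1-jet can be brought to the form $(\eta,0)$, the second claim follows.
$\Box$

\subsection{The local formula.}

\begin{lemma}\label{local}
If $T$ is natural and conserved, then for every metric $g$ and every vector
field $X$,
\begin{equation}\label{localeq}
\cH_g(\cL_Xg)=0.
\end{equation}
\end{lemma}

{\it Proof:} We may assume that $X$ has compact support. Naturality under the
flow of $X$ gives $(\delta_{\cL_Xg}\alpha)(h)+\alpha_g(\cL_Xh)=0$. Conservation
gives the integral identity $\alpha_g(\cL_Xg)=0$ for all $g$. Varying this
identity in the direction $h$ gives
$(\delta_h\alpha)(\cL_Xg)+\alpha_g(\cL_Xh)=0$. Subtracting, we find that
$B_g(\cL_Xg,h)=0$ for all $h$. $\Box$

\section{From the local formula back to $T$: The two main claims.}

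\begin{proposition}\label{upper}
Let $T$ be a conserved natural tensor of order at most four. If $T$ is
quasilinear, it has excess at most $n$. If $n\le4$, it has excess at most
$2n-2$.
\end{proposition}

\begin{proposition}\label{lower}
Let $T$ be a conserved natural tensor of finite excess with $\cH\ne0$, and let
$w$ be the excess of $\cH$.
\begin{enumerate}
\item We have $w\ge n+2$. Moreover, $\cH$ contains a monomial of excess $w$
with at least $n$ factors $\partial^Ig$, $|I|\ge3$.
\item If $n=4$, then $T$ cannot have both order at most four and excess at most
six.
\end{enumerate}
\end{proposition}

{\it Derivation of Theorem \ref{second}:} The first case follows from Lemma
\ref{slice} and part 1 of Proposition \ref{lower}. In the second case, $\cH_gh$
is a polynomial in the derivatives of $g$ and in $h$ and its derivatives, and
each term contains at most $3n+3$ derivatives. But a monomial of excess
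$w\ge n+2$ with at least $n$ factors of order at least three contains at least
$w+2n+2\ge3n+4$ derivatives. So $\cH=0$. $\Box$

\medskip
{\it Derivation of Theorem \ref{main}:} If $T$ is quasilinear, or if $n\le3$,
Proposition \ref{upper} bounds the excess by $n+1$, and Theorem \ref{second}
applies. If $n=4$, the excess is at most six, and part 2 of Proposition
\ref{lower} gives $\cH=0$. $\Box$

\section{Proof of Proposition \ref{upper}.}

From now on $V=\mathbb{C}^n$ is the space of complex covectors. We first prove
the Proposition at the level of polynomials, and then pass to $T$.

\subsection{A bound for divergence-free symbols.}

Let $\tau(p_1,\dots,p_r)$ be a polynomial in independent variables $p_a\in V$,
with values in the symmetric bilinear forms on $V$. We write
$\tau=\sum_k\tau_k$, where the {\it component} $\tau_k$ is homogeneous of degree
$k_a$ in each $p_a$. We put $P=p_1+\dots+p_r$.

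\begin{lemma}\label{quadrics}
Suppose that $\tau\neq0$ is homogeneous of total degree $d$, has degree at most
four in each $p_a$, and satisfies $\tau(P,\cdot)=0$.
\begin{enumerate}
\item If no nonzero component has two entries $k_a$ equal to $4$, then
$d\le2r+n$.
\item If $n\le4$, then $d\le2r+2n-2$.
\end{enumerate}
\end{lemma}

{\it Proof:} Let $\epsilon_a$ be the $a^{th}$ unit multi-index. The part of
multidegree $l$ in $\tau(P,\cdot)=0$ reads
\begin{equation}\label{comp}
\sum_b\tau_{l-\epsilon_b}(p_b,\cdot)=0 .
\end{equation}
We take $l=k+\epsilon_a$ and obtain two rules:
\begin{align}
\tau_k(p_a,\cdot)&=0\quad\text{if $\tau$ has degree at most $k_a$ in $p_a$},
\label{vertex}\\
\tau_k(p_a,p_a)&=0\quad\text{if $k_a=3$}.\label{point}
\end{align}
For (\ref{vertex}), the terms with $b\ne a$ in (\ref{comp}) are absent. For
(\ref{point}), evaluate (\ref{comp}) on $p_a$. The terms with $b\neq a$ have
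degree four in $p_a$, so they vanish by (\ref{vertex}).

\medskip
{\it Part 1.} Suppose first that $\tau$ has degree at most three in each
variable, and let $\tau_k\neq0$. By (\ref{vertex}), every $p_a$ with $k_a=3$
lies in the kernel of $\tau_k$. Since $n$ generic vectors span $V$, there are at
most $n-1$ such $a$. So $d\le2r+n-1$.

Otherwise we may assume that $\tau_k\ne0$ with $k_1=4$. Let
$A=\{a:k_a\ge3\}$. For $a\in A$, let $\tau^a$ be the component of degree four in
$p_a$, of degree three in $p_b$ for $b\in A\setminus\{a\}$, and of degree $k_c$
in $p_c$ for $c\notin A$. Thus $\tau^1=\tau_k$. For $a,b\in A$ we have
$$\tau^a(p_b,\cdot)+\tau^b(p_a,\cdot)=0 .$$
If $a=b$ this is (\ref{vertex}). If $a\neq b$ it is (\ref{comp}), in which all
other terms have two entries equal to $4$.

Hence $\tau^a(p_b,p_c)$, for $a,b,c\in A$, is skew in $a,b$ and symmetric in
$b,c$. So it is zero. As $\tau^1\ne0$, the vectors $p_b$, $b\in A$, cannot
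span $V$ generically. Therefore $|A|\le n-1$, and $d\le2r+|A|+1\le2r+n$.

\medskip
{\it Part 2.} Fix $a$, and let $\tau_k\ne0$ be any component of maximal degree
in $p_a$. Let $s-1$ be the number of $b\ne a$ with $k_b=4$, and let $t$ be the
number of $b\neq a$ with $k_b=3$. Then $d-2r\le2s+t$.

For generic momenta, (\ref{vertex}) and (\ref{point}) show that $\tau_k$ is a
nonzero quadratic form on a quotient of $V$ of dimension $n-s\ge1$, vanishing at
$t$ generic vectors. Each further generic vector lowers the dimension of a
nonzero space of quadratic forms by one. Therefore
\begin{equation}\label{count}
t\le\binom{n-s+1}{2}-1 .
\end{equation}
For $n\le4$ this gives $2s+t\le2n-2$, with the one exception $n=4$, $s=1$,
$t=5$.

Suppose then that $d>2r+2n-2$. The exception must occur for every choice of $a$
and $k$ as above. In particular $s=1$ for every component with an entry equal to
$4$, so no component has two such entries. Part 1 now gives $d\le2r+4$, a
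contradiction. $\Box$

\subsection{Proposition \ref{upper} follows from Lemma \ref{quadrics}.}

Let $W$ be the asserted bound. For constant symmetric matrices $c_a$, put
$h_a=e^{p_a\cdot x}c_a$ and
$$\theta_r=e^{-P\cdot x}\,\delta_{h_1}\cdots\delta_{h_r}T .$$
This is a polynomial in $p_1,\dots,p_r$, of degree at most four in each. Its
coefficients are the $r^{th}$ partial derivatives of $T$ with respect to the jet
variables, and a variable $\partial^Ig$ contributes the monomial $p_a^I$. Let
$\mu_r$ be the largest total degree of $\theta_r$, over all jets and all $c_a$.
We set $\mu_r=-\infty$ if $\theta_r$ always vanishes.

We claim that $\mu_r\le2r+W$. This is clear for $r=0$. It follows by induction
if $\mu_r\le\mu_s$ for some $s<r$. So assume that $\mu_r>\mu_s$ for all $s<r$.
Apply $\delta_{h_1}\cdots\delta_{h_r}$ to the identity
$$\partial_jT^{ij}+\Gamma^i_{jl}T^{lj}+\Gamma^j_{jl}T^{il}=0,$$
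and divide by $e^{P\cdot x}$. The first term gives $P_j\theta_r^{ij}$, plus
terms of degree at most $\mu_r$ in which $\partial_j$ falls on a coefficient.
Since $\Gamma$ is linear in $\partial g$, each of its variations has degree at
most one. So the remaining terms have degree at most $\mu_r$, or at most
$1+\mu_s\le\mu_r$ for some $s<r$.

Hence the part $\tau$ of $\theta_r$ of degree $\mu_r$ satisfies
$\tau(P,\cdot)=0$. We choose the jet and the $c_a$ so that $\tau\ne0$. If $T$ is
quasilinear, no component of $\tau$ has two entries equal to $4$. In both cases
Lemma \ref{quadrics} gives $\mu_r\le2r+W$, as claimed.

It follows that a partial derivative of $T$ with respect to variables of orders
$j_1,\dots,j_r$ vanishes whenever $\sum(j_a-2)>W$. Over a fixed 2-jet the
variables of orders three and four range over a vector space. So $T$ is a
polynomial in them, of excess at most $W$. $\Box$

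\medskip
{\it Note:} For $n\ge5$, the count (\ref{count}) only bounds the excess by
$\binom n2+1$, which is larger than $n+2$. This is why Theorem \ref{main} stops
at $n=4$ for tensors which are not quasilinear.

\section{Proposition \ref{lower}: Reduction to an algebraic statement.}

\subsection{The main algebraic Proposition.}

\begin{definition}
A \emph{symbol with $r$ legs} is a polynomial on
$$\{(p_1,u_1,\dots,p_r,u_r)\in V^{2r}:\ p_1+\dots+p_r=0\}$$
which is homogeneous of degree two in each $u_a$. Its \emph{degree} is its
degree in the momenta $p_a$. It is \emph{gauge invariant} if it is unchanged by
each substitution $u_a\mapsto u_a+\lambda p_a$, $\lambda\in\mathbb{C}$.

\emph{Moving along $(a,b)$} means substituting $p_a\mapsto p_a+tv$ and
$p_b\mapsto p_b-tv$, where $v\in V$ is a new variable. We denote by
$\deg_{ab}f$ the degree in $t$ of the result.
\end{definition}

Any $r-1$ of the momenta may be used as free variables. If $p_b$ is the one
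eliminated, then $\deg_{ab}f$ is the degree of $f$ in $p_a$.

A translation-invariant $r$-linear functional
$\int Q(\psi_1,\dots,\psi_r)\,dx$ of symmetric 2-tensors has a symbol. It is
obtained by inserting $\psi_a=e^{p_a\cdot x}u_a\otimes u_a$ in $Q$, with
$\sum p_a=0$. The symbol is not affected by integration by parts, and it
vanishes only if the functional does.

\begin{definition}\label{admissible}
An \emph{admissible system of weight $\kappa$} is a family of symbols
$\beta_{ab}$, $1\le a,b\le r$, homogeneous of degree $2r+\kappa$ and permuted in
the obvious way when the legs are relabelled, such that:
\begin{enumerate}
\item[(A1)] $\beta_{ab}=-\beta_{ba}$ and $\beta_{ab}+\beta_{bc}+\beta_{ca}=0$;
\item[(A2)] each $\beta_{ab}$ is gauge invariant;
\item[(A3)] $\sum_ap_a\beta_{ac}=0$ for every $c$;
\item[(A4)] if $c\ne a,b$, then $\beta_{ab}$ vanishes to order at least three at
$p_c=0$.
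\end{enumerate}
\end{definition}

\begin{proposition}\label{algebraic}
Let $\beta$ be a nonzero admissible system of weight $\kappa$ with $r$ legs.
\begin{enumerate}
\item We have $r\ge n+2$ and $\kappa\ge n$.
\item If $n=\kappa=4$, there are no symbols $e_1,\dots,e_r$ such that
$\beta_{ab}=e_b-e_a$ and $\deg_{ab}e_a\le4$ for all $a\ne b$.
\end{enumerate}
\end{proposition}

We prove this in Section \ref{proofalg}. First we show how it is used.

\subsection{Proposition \ref{lower} follows from Proposition \ref{algebraic}.}

{\bf The terms of largest excess.} For symmetric 2-tensor fields $\phi,\psi$ and
small $\varepsilon>0$, set
$$\psi_\varepsilon(x)=\varepsilon^2\psi(x/\varepsilon),\qquad
g_\varepsilon=\eta+\phi_\varepsilon .$$
At $x=\varepsilon y$ we have
$\partial^I\psi_\varepsilon=\varepsilon^{2-|I|}(\partial^I\psi)(y)$, and likewise
for $\phi$. Therefore
\begin{equation}\label{limit}
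\lim_{\varepsilon\to0}\varepsilon^w
(\cH_{g_\varepsilon}\psi_\varepsilon)(\varepsilon y)=(\cH^0_\phi\psi)(y),
\end{equation}
where $\cH^0$ is the sum of the monomials of excess $w$, with coefficients
evaluated at $(\eta,0,\partial^2\phi)$. The convergence is locally uniform, and
it persists after differentiating in $y$ or in parameters on which $\phi$
depends.

By Lemma \ref{slice}, $\cH^0\neq0$. It is translation invariant, and its
coefficients involve only derivatives of $\phi$ of order at least two. The form
$B^0_\phi(\psi,\psi')=\int(\cH^0_\phi\psi)^{ij}\psi'_{ij}\,dy$ is the limit of
$\varepsilon^{w-n-2}B_{g_\varepsilon}(\psi_\varepsilon,\psi'_\varepsilon)$.
Since $\phi\mapsto g_\varepsilon$ is affine, $B^0$ is skew and closed.

We apply the local formula (\ref{localeq}) to two vector fields. For
$X=\partial_i$ we have
$\cL_Xg_\varepsilon=\varepsilon^{-1}(\partial_i\phi)_\varepsilon$. For
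$X(x)=\varepsilon^3\xi(x/\varepsilon)$ we have
$\cL_Xg_\varepsilon=(\cL_\xi\eta+\varepsilon^2\cL_\xi\phi)_\varepsilon$. In the
limit (\ref{limit}) we obtain, for all $\phi$ and $\xi$,
\begin{equation}\label{twoeq}
\cH^0_\phi(\partial_i\phi)=0,\qquad \cH^0_\phi(\cL_\xi\eta)=0 .
\end{equation}

{\bf The worst piece.} If $\phi_0$ is a quadratic polynomial, then the $m^{th}$
derivative of $\cH^0_\phi$ with respect to $\phi$ at $\phi_0$ has constant
coefficients. It is nonzero for some $m$ and $\phi_0$, because $\cH^0$ is a
nonzero polynomial in the derivatives of order at least three. We choose such a
pair with $m$ as small as possible, and put $r=m+2$.

Let $\beta_{ab}$ be the symbol of the $m^{th}$ derivative of
$B^0(\psi_a,\psi_b)$ at $\phi_0$, taken in the directions $\psi_c$, $c\ne a,b$.
We set $\beta_{aa}=0$. This family is nonzero. Since $\cH^0$ has excess exactly
$w$, each $\beta_{ab}$ is homogeneous of degree $w+2(m+1)=2r+(w-2)$. We check
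that $\beta$ is admissible, of weight $\kappa=w-2$.

(A1) expresses that $B^0$ is skew and closed.

For (A2), note that the substitution $u_a\mapsto u_a+\lambda p_a$ changes
$\psi_a$ by a tensor of the form $\cL_\xi\eta$. By the second equation in
(\ref{twoeq}), $\beta_{ab}$ is invariant in the leg $a$. By skewness it is
invariant in the leg $b$. Since $\beta_{ab}=\beta_{ac}+\beta_{cb}$, it is
invariant in any other leg $c$.

For (A3), the tensor $\partial_i\phi_0$ has affine entries, so it equals
$\cL_\xi\eta$ for a quadratic vector field $\xi$. By (\ref{twoeq}),
$\cH^0_{\phi_0+\phi'}(\partial_i\phi')=0$ for every $\phi'$. The part of order
$m+1$ in $\phi'$ has symbol $\sum_a(p_a)_i\beta_{ar}$, which therefore vanishes.

For (A4), we eliminate $p_b$. Terms of degree less than two in $p_c$ are absent,
because $\cH^0$ does not involve $\phi$ or $\partial\phi$. The terms of degree
two in $p_c$ arise by differentiating the $(m-1)^{th}$ derivative of $\cH^0$
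with respect to $\phi_0$. They vanish by the minimality of $m$.

\medskip
{\bf Conclusion.} Part 1 of Proposition \ref{algebraic} gives $w=\kappa+2\ge n+2$
and $m\ge n$. By (A4), the worst piece comes from monomials with $m$ factors of
order at least three. This proves part 1 of Proposition \ref{lower}.

Now let $n=4$, and suppose that $T$ has order at most four and excess at most
six. Then $w=6$ and $\kappa=4$. Let $\cT^0(\phi)(y)$ be the limit of
$\varepsilon^6\cT(g_\varepsilon)(\varepsilon y)$, and put
$\alpha^0_\phi(\psi)=\int(\cT^0)^{ij}\psi_{ij}\,dy$. The same power of
$\varepsilon$ is used for $\alpha$ and for $B$, so
$$B^0(\psi,\psi')=(\delta_\psi\alpha^0)(\psi')-(\delta_{\psi'}\alpha^0)(\psi).$$
Let $e_a$ be the symbol of the $(r-1)^{th}$ derivative of $\alpha^0(\psi_a)$ at
$\phi_0$, taken in the directions $\psi_c$, $c\neq a$. Then
$\beta_{ab}=e_b-e_a$. Since $\cT^0$ has order at most four,
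$\deg_{ab}e_a\le4$. This contradicts part 2 of Proposition \ref{algebraic}.
$\Box$

\section{Proof of the main algebraic Proposition.}\label{proofalg}

We write $m=r-2$, and we use the three Lemmas of the Appendix.

\subsection{The easy case: Part 1.}\label{easy}

If $r\le n+1$, then $p_1,\dots,p_{r-1}$ are generically independent, and (A3)
gives $\beta=0$. So $r\ge n+2$. We distinguish two cases.

\medskip
{\it The case $r=n+2$.} Put
$d_a=(-1)^a\det(p_1,\dots,\widehat{p_a},\dots,p_{n+1})$. By (A3) and Cramer's
rule, the vectors $(\beta_{ar})_a$ and $(d_a)_a$ are proportional. The $d_a$ are
irreducible and pairwise coprime, so $\beta_{ar}=Gd_a$ for a single symbol $G$.
By (A1), $\beta_{ab}=G(d_a-d_b)$ for $a,b<r$.

Up to sign, $d_a-d_b$ is the determinant of $p_a+p_b$ and the $p_c$ with
$c\ne a,b,r$. Since the momenta sum to zero, we may replace $p_a+p_b$ by $-p_r$
in it. Thus for all $a\ne b$,
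\begin{equation}\label{factor}
\beta_{ab}=\pm\,G\cdot\det(p_c)_{c\ne a,b}.
\end{equation}
The symbol $G$ is nonzero, gauge invariant and homogeneous of degree
$2r+\kappa-n$.

Choose a generic point at which $G\ne0$, and apply Lemma \ref{freeze} to all the
legs, with $F_a=p_a\wedge u_a$. Any $r-1$ of the planes span $V$, so the
hypothesis of that Lemma holds. We obtain a nonzero polynomial of degree
$\kappa-n$. Hence $\kappa\ge n$.

\medskip
{\it The case $r\ge n+3$.} Write $\beta_{r-1,r}$ in the free variables
$p_1,\dots,p_m$ and $q=p_{r-1}$. Let $\sigma(q,u,u')$ be its homogeneous part of
highest degree $d$ in $q$, where $u=u_{r-1}$, $u'=u_r$, and the other variables
are suppressed. The part of $p_r$ which involves $q$ is $-q$. So (A2) and (A1)
give
\begin{equation}\label{sigma}
(q\cdot\partial_u)\sigma=(q\cdot\partial_{u'})\sigma=0,\qquad
\sigma(q,u,u')=-\sigma(-q,u',u).
\end{equation}

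By Lemma \ref{sl2}, $d\ge2$. If $d=2$, the same Lemma shows that $\sigma$ is
invariant under the two copies of $SL_2$ acting on $(q,u)$ and on $(q,u')$.
These generate $SL_3$, which contains the map $(q,u,u')\mapsto(-q,u',u)$. Then
(\ref{sigma}) gives $\sigma=0$, which is false. So $d\ge3$.

By (A4), every monomial of $\sigma$ has degree at least three in each of
$p_1,\dots,p_m$. Hence $2m+4+\kappa\ge3m+3$, and so $\kappa\ge m-1\ge n$. $\Box$

\subsection{The hard case: Part 2.}

Let $n=\kappa=4$, and suppose that the $e_a$ exist. We show that there are six
legs, then that $G$ has degree at most three along every pair of legs, and
finally that $G=0$.

\medskip
{\it Step 1: $r=6$.} Choose a generic point at which $\beta_{r-1,r}\neq0$. The
planes $\Pi_a$ spanned by $p_a,u_a$ are pairwise transversal in
$V=\mathbb{C}^4$. We apply Lemma \ref{freeze} to $\beta_{r-1,r}$ and all the
legs. The space $\Lambda$ is identified with $\Pi_1\times\dots\times\Pi_m$, since
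$p_{r-1}$ and $p_r$ are determined by the other momenta. We obtain a nonzero
polynomial $f$ on this space, homogeneous of degree $\kappa=4$.

Fix $c\le m$ and a generic point of $\Lambda$. Replace $(p_c,u_c)$ by
$(tp_c,t^{-1}u_c)$, which preserves $F_c$, and let $t\to0$. The momenta
$p_{r-1},p_r$ have nonzero limits, so $u_{r-1},u_r$ can be kept bounded. By (A4),
$f=O(t^3\cdot t^{-2})$. Thus $f$ vanishes on $\{p_c=0\}$ for each $c\le m$, and
every monomial of $f$ involves all of $p_1,\dots,p_m$. So $m\le4$.

With part 1, this gives $r=6$. Hence (\ref{factor}) holds, and $G$ has
degree $12$.

\medskip
{\it Step 2: $\deg_{ab}G\le3$ for all $a\ne b$.} The argument is the same for
all pairs, and we take $(a,b)=(5,6)$. We have
$e_6-e_5=\pm G\det(p_1,p_2,p_3,p_4)$, so $\deg_{56}G\le4$.

Let $\gamma$ be the coefficient of $t^4$ when $G$ is moved along $(5,6)$ in the
direction $v$. In the free variables $p_1,\dots,p_5$, this is the part of $G$ of
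degree four in $p_5$, evaluated at $p_5=v$. It is gauge invariant in the legs
$1,\dots,4$, and has degree eight in $p_1,\dots,p_4$. By Lemma \ref{sl2}, it has
degree exactly two in each of these momenta, and
$$\gamma=\gamma(F_1,F_2,F_3,F_4),\qquad F_c=p_c\wedge u_c,$$
is a quadratic form in each $F_c$. Here $v,u_5,u_6$ are parameters.

By (\ref{factor}), $e_1=e_5\pm G\det(p_2,p_3,p_4,p_6)$. Move this equation along
$(5,6)$. Since $\deg_{56}e_5\le4$, the coefficient of $t^5$ in $e_1$ is
\begin{equation}\label{tfive}
\pm\,\gamma(F_1,F_2,F_3,F_4)\det(p_2,p_3,p_4,v).
\end{equation}
Now move along $(1,2)$, with a new parameter $t'$ and direction $v'$. The two
motions commute and $\deg_{12}e_1\le4$, so (\ref{tfive}) has degree at most four
in $t'$. Its coefficient of $t'^5$ is
$$\pm\,\gamma(v'\wedge u_1,v'\wedge u_2,F_3,F_4)\det(v',p_3,p_4,v),$$
which must therefore vanish. So $\gamma=0$ whenever the planes of $F_1$ and
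$F_2$ share a nonzero vector. Moving along $(1,3)$ and $(1,4)$ gives the same
conclusion for $F_3$ and $F_4$ in place of $F_2$. By Lemma \ref{pencil},
$\gamma=0$.

\medskip
{\it Step 3: $G=0$.} Choose a generic point at which $G\neq0$. Apply Lemma
\ref{freeze} to $G$ and the legs $5,6$. As $\Pi_5\oplus\Pi_6=V$, the momenta
$p_1,\dots,p_4$ are free coordinates on $\Lambda$. We obtain a nonzero
polynomial $\widetilde G$ of degree $12-4=8$ in these momenta, which is gauge
invariant in the legs $1,\dots,4$. By Lemma \ref{sl2},
$\widetilde G=\widetilde G(F_1,F_2,F_3,F_4)$ is a quadratic form in each $F_c$.

Moving along $(1,2)$ does not change the legs $5,6$. So by Step 2, the
coefficient of $t^4$ vanishes:
$$\widetilde G(v\wedge u_1,v\wedge u_2,F_3,F_4)=0 .$$
The same holds for the pairs $(1,3)$ and $(1,4)$. Lemma \ref{pencil} gives
$\widetilde G=0$, a contradiction. $\Box$

\medskip
This proves Proposition \ref{algebraic}, and with it Theorems \ref{main} and
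\ref{second}.

\section{Appendix: Three Technical Tools.}

{\bf Gauge invariance in one leg:}

\begin{lemma}\label{sl2}
Let $f(p,u)\ne0$ be a polynomial on $V\times V$, homogeneous of degree $d$ in
$p$ and of degree two in $u$, with $(p\cdot\partial_u)f=0$. Then $d\ge2$. If
$d=2$, then $f$ is invariant under $SL_2$ acting on the pair $(p,u)$, and it is
a quadratic form in $p\wedge u$.
\end{lemma}

{\it Proof:} The operators $p\cdot\partial_u$ and $u\cdot\partial_p$ generate an
action of $\mathfrak{sl}_2$ on the finite-dimensional space of polynomials of
degree $d+2$. In it, $f$ is a highest weight vector of weight $d-2$. So
$d\ge2$, and $f$ is invariant if $d=2$. By the first fundamental theorem for
$SL_2$, the invariants are polynomials in the minors $p_iu_j-p_ju_i$. $\Box$

\medskip
When $p$ is a free variable, the operator $p\cdot\partial_u$ preserves the
decomposition by multidegree, up to a fixed shift. So the Lemma applies to each
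multihomogeneous component of a gauge invariant polynomial, as used above.

\medskip
{\bf Freezing planes:} A nonzero decomposable $F\in\Lambda^2V$ determines a
2-plane $\Pi\subset V$. For nonzero $p\in\Pi$, the equation $p\wedge u=F$
determines $u$ up to a multiple of $p$.

\begin{lemma}\label{freeze}
Let $f$ be a gauge invariant symbol, homogeneous of degree $d$. Let $J$ be a set
of legs, and for $a\in J$ fix a nonzero decomposable $F_a$ with plane $\Pi_a$.
Put
$$\Lambda=\Big\{(p_1,\dots,p_r):\ \sum p_a=0,\ \ p_a\in\Pi_a\text{ for }a\in
J\Big\},$$
and assume that each projection $\Lambda\to\Pi_a$, $a\in J$, is onto. Then there
is a polynomial $f_F$ in $p\in\Lambda$ and $(u_c)_{c\notin J}$ which equals $f$
whenever $p\in\Lambda$ and $p_a\wedge u_a=F_a$ for all $a\in J$. It is
homogeneous of degree $d-2|J|$ in $p$. In particular it is zero if $d<2|J|$.
\end{lemma}

{\it Proof:} Where $p_a\ne0$ for all $a\in J$, we can locally solve
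$p_a\wedge u_a=F_a$ with $u_a$ depending holomorphically on $p$. By gauge
invariance, the value of $f$ does not depend on the solution. This defines
$f_F$, quadratic in each $u_c$ with $c\notin J$, and holomorphic in $p$ outside
finitely many subspaces of codimension two in $\Lambda$. By Hartogs' theorem it
extends to all of $\Lambda$.

Replacing $p$ by $tp$ replaces $u_a$ by $t^{-1}u_a$ for $a\in J$. So $f_F$ is
homogeneous of degree $d-2|J|$. An entire homogeneous function is a polynomial.
$\Box$

\medskip
{\bf Pencils of planes in dimension four:}

\begin{lemma}\label{pencil}
Let $V=\mathbb{C}^4$, and let $\gamma(F_1,F_2,F_3,F_4)$ be a quadratic form in
each $F_c\in\Lambda^2V$. Suppose that $\gamma$ vanishes on decomposable
arguments whenever $\Pi_1$ shares a nonzero vector with one of
$\Pi_2,\Pi_3,\Pi_4$. Then $\gamma$ vanishes on all decomposable arguments.
\end{lemma}

{\it Proof:} Take generic decomposable $F_2,F_3,F_4$ and generic $v,y,y'\in V$.
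Put $F_1=v\wedge(y+sy')$. The planes $\Pi_1$ and $\Pi_c$ share a nonzero vector
exactly when $F_1\wedge F_c=0$, which is one linear equation in $s$. For
$c=2,3,4$ we obtain three distinct values of $s$. Since $\gamma$ has degree at
most two in $s$, it vanishes for all $s$. Taking $s=0$ shows that $\gamma$
vanishes on generic decomposable arguments, and hence on all of them. $\Box$

\end{document}
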